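\documentclass[prl,aps,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Line shape of the radial compression mode of an elongated superfluid Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radial compressional response of a harmonically trapped Fermi superfluid
is derived from zero temperature hydrodynamics. In a very elongated trap it is
a sharp line only if the equation of state is a power law. Otherwise the mode
breaks up into a band, and the accepted frequency is a mean over the spectrum.
We obtain the limiting line for an arbitrary equation of state, with closed
forms in the BEC, unitary and BCS regimes, and an equation that describes the
break-up at finite aspect ratio. Under a condition on the sound velocity, we
prove that the peak of the line has exactly one maximum and one minimum along
the crossover.
\end{abstract}

\maketitle

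The radial compression oscillation of cigar-shaped clouds is one of the most
accurate probes of the equation of state in the BCS-BEC crossover
\cite{exp,altmeyer}. Stringari \cite{S} predicted that its frequency is a non
monotonic function of the scattering length $a$. He combined the value at
unitarity with the first interaction corrections in the molecular \cite{PS} and
BCS limits, and joined them by a schematic curve. Later work supplied the slope
at unitarity \cite{BB}, interpolations based on an effective polytropic index
\cite{poly}, and a scaling formula for any equation of state \cite{ACLS}. The
last of these is the benchmark for the precision measurements of
Ref.~\cite{altmeyer}. It was tested in Ref.~\cite{ACLS} against exact
hydrodynamic solutions for the spherical monopole and for the axial mode, but
not for the radial mode.

All these approaches assign a single frequency to the radial oscillation. In
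this letter we determine the whole spectral line. Each transverse slice of a
long cloud has its own density, and hence its own breathing frequency, and only
the weak axial coupling keeps the slices in phase. As a result the limit
$\lambda=\omega_z/\omega_\perp\to0$ does not commute with the expansions of
Refs.~\cite{S,BB}. Dephasing by a continuum of local frequencies is familiar
from inhomogeneous plasmas \cite{barston}, and a continuum of a different
origin occurs in trapped gases at finite temperature \cite{bertaina}. To our
knowledge its effect on the radial mode has not been described. Throughout we
use linearized superfluid hydrodynamics at $T=0$, as in
Refs.~\cite{S,BB,ACLS}. For $a<0$ this requires a pairing gap large compared
with $\hbar\omega_\perp$.

We set the atomic mass and $\omega_\perp$ equal to one. Let $u$ be the local
chemical potential, measured from its zero density value, and let $\mu$ be its
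value at the trap center. The equation of state gives the density $n(u)$, the
pressure $P=\int_0^un\,du$, and
\begin{equation}
h=n/n',\qquad \gamma=h',
\end{equation}
where a prime denotes $d/du$. Here $h$ is the squared sound velocity, with
$h(0)=0$, and $\gamma$ is a local polytropic index, constant only if
$u\propto n^\gamma$. We assume that $\gamma$ is positive and continuous for
$u\ge0$ and analytic for $u>0$.

The fluctuation $\phi=\delta u$ obeys $\partial_t^2\phi=-H\phi$, with
$H\phi=-\nabla\cdot(n\nabla\phi)/n'$. The operator $H$ is self-adjoint for the
product $(\phi,\chi)=\int d{\bf r}\,n'\phi^*\chi$ \cite{BB,csordas}. It is
defined by closing the form $\int d{\bf r}\,n|\nabla\phi|^2$ on functions that
are smooth up to the surface of the cloud. A short pulse of the radial
confinement couples to $F=\rho^2/2$. After the pulse, the rate of change of the
mean square radius is proportional to
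\begin{equation}
C(t)=\frac{(F,H\cos(t\sqrt H)F)}{(F,HF)}=\int d\nu(\omega)\cos\omega t .
\end{equation}
The probability distribution $\nu$ is the line shape. We have $HF=\rho^2-2h$,
and radial integration by parts gives $\int n'\rho^4=4\int n\rho^2=8\int P$.
Hence, for every $\lambda$,
\begin{equation}
\int d\nu\,\omega^2=2\,\frac{\int d{\bf r}\,nh}{\int d{\bf r}\,P}.
\label{mean}
\end{equation}
By the virial theorem, this is the radial frequency squared of
Ref.~\cite{ACLS}. That formula therefore fixes one moment of the line.

To go further we measure $\rho$ and $z$ in units of the Thomas-Fermi radii. We
write $y=1-z^2$, $x=y-\rho^2=u/\mu$ and $\bar h(x)=h(\mu x)/\mu$. Then
\begin{equation}
H=H_\perp+\lambda^2H_z,\qquad
H_\perp=-\tfrac12\bar h\nabla_\perp^2+\rho\partial_\rho,\qquad
H_z=-\tfrac12\bar h\partial_z^2+z\partial_z .
\end{equation}

We begin with the three regimes in which the gas is almost polytropic. In each
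of them
\begin{equation}
\bar h=\gamma_0x+\epsilon\,\frac{x^{1+\sigma}}{1+\sigma}+o(\epsilon)
\label{eos}
\end{equation}
uniformly on $0\le x\le1$, with $\sigma=\pm1/2$ and $\epsilon$ small. Put
$p=1/\gamma_0$ and $\Omega_0^2=2(1+\gamma_0)$. On functions of $z\in(-1,1)$,
with weight $y^{p+2}$, define
\begin{equation}
K=\lambda^2\left[-\frac{D}{y^{p+2}}\,\partial_z\,y^{p+3}\partial_z
+\frac1{p(p+1)}\right]+\epsilon\kappa\,y^\sigma ,
\label{K}
\end{equation}
where
\begin{equation}
D=\frac{p^2+p+2}{2p(p+1)(p+3)},\qquad
\kappa=\frac{2(p+1)(p+2)}{(p+1+\sigma)(p+2+\sigma)} .
\end{equation}
Our first result is that, as $\delta=\lambda^2+|\epsilon|\to0$,
\begin{equation}
C(t)={\rm Re}\left[e^{i\Omega_0t}\langle1|e^{iKt/2\Omega_0}|1\rangle\right]+o(1).
\label{env}
\end{equation}
This holds uniformly for $t\le{\rm const}/\delta$ and for any ratio
$\epsilon/\lambda^2$. Here $|1\rangle$ is the normalized constant function. The
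radial mode is thus a multiplet. Its squared frequencies are $\Omega_0^2$ plus
the eigenvalues of $K$, and its strengths are the squared overlaps of the
eigenfunctions with $|1\rangle$.

To prove (\ref{env}) it suffices to treat sequences with
$\lambda^2/\delta\to\alpha$ and $\epsilon/\delta\to\beta$. Let $K_0$ be the
operator (\ref{K}) with $\alpha,\beta$ in place of $\lambda^2,\epsilon$, and let
a superscript $0$ indicate $\bar h=\gamma_0x$. For any smooth $\Phi$ we have,
uniformly on the cloud,
\begin{equation}
(H-\Omega_0^2)\Phi=(H_\perp^0-\Omega_0^2)\Phi+\delta\,B\Phi+o(\delta),\qquad
B=\alpha H_z^0-\frac{\beta\,x^{1+\sigma}}{2(1+\sigma)}\nabla_\perp^2 .
\label{B}
\end{equation}
The axisymmetric eigenfunctions of $H_\perp^0$ are the polynomials in
$\tau=\rho^2/y$ orthogonal with weight $p(1-\tau)^{p-1}$. Their eigenvalues are
$2j(1+\gamma_0j)$ \cite{cyl}. The breathing solution, $j=1$, is
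$b=y\tilde\tau$ with $\tilde\tau=\tau-1/(p+1)$. The squared norm of $f(z)b$ is
proportional to $\int dz\,y^{p+2}|f|^2$. The projector $\Pi$ onto such functions
is evaluated with the averages
\begin{equation}
\overline{\tilde\tau^2}=\frac{p}{(p+1)^2(p+2)},\quad
\frac{\overline{(1-\tau)^m\tilde\tau}}{\overline{\tilde\tau^2}}
=-\frac{m(p+1)(p+2)}{(p+m)(p+m+1)},\quad
\frac{\overline{(1-\tau)\tilde\tau^2}}{\overline{\tilde\tau^2}}=2pD .
\end{equation}

Since $\nabla_\perp^2b=4$ and $x=y(1-\tau)$, the second average with
$m=1+\sigma$ turns the last term of $B$ into $\beta\kappa y^\sigma$. The operator
$\Pi H_z^0\Pi$ is of second order and symmetric with weight $y^{p+2}$. By the
third average its leading term is $-Dy\partial_z^2$. These properties fix it up
to a multiplicative term, which is found by acting on $f=1$. From
$H_z^0b=(2z^2-\gamma_0x)/(p+1)$ we get $\Pi H_z^0b=b/[p(p+1)]$. Therefore
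$\Pi B(fb)=(K_0f)b$.

Now fix a nonreal number $E$ and $\eta>0$. Choose a smooth $f$, vanishing near
$z=\pm1$, with $\|(K_0-E)f-1\|<\eta$ \cite{core}. By the Weierstrass theorem,
$(1-\Pi)B(fb)$ is uniformly within $\eta$ of a polynomial $X$ in $\tau$ that
has $\Pi X=0$ and smooth coefficients vanishing near $z=\pm1$. The function
$\Phi=fb-\delta(H_\perp^0-\Omega_0^2)^{-1}X$ is then smooth. With
$A=(H-\Omega_0^2)/\delta$, Eq.~(\ref{B}) gives
\begin{equation}
(A-E)\Phi=[(K_0-E)f]\,b+O(\eta)+o(1).
\end{equation}
Moreover $n(\mu x)/n(\mu)=\exp(-\int_x^1dx'/\bar h)\to x^p$, so normalized
scalar products of continuous functions tend to their polytropic values. We
apply $(A-E)^{-1}$, whose norm is at most $1/|{\rm Im}E|$, and let first
$\delta$ and then $\eta$ tend to zero. The result is
\begin{equation}
\frac{(b,(A-E)^{-1}b)}{(b,b)}\to\langle1|(K_0-E)^{-1}|1\rangle .
\end{equation}
Thus the spectral distribution of $A$ in $b$ converges weakly to that of $K_0$
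in $|1\rangle$.

Finally, $HF$ tends uniformly to a multiple of $b$, its spectral distribution
is proportional to $\omega^2d\nu$, and the mean (\ref{mean}) tends to
$\Omega_0^2$. It follows that the distribution of
$(\omega^2-\Omega_0^2)/\delta$ under $\nu$ has the same limit. So does the
spectral distribution of $K/\delta$, since $(K/\delta)f\to K_0f$ for the
functions $f$ used above. Taking Fourier transforms, with
$\omega=\Omega_0+(\omega^2-\Omega_0^2)/2\Omega_0+O(\delta^2)$, proves
(\ref{env}).

For $\epsilon=0$ the eigenfunctions of $K$ are Gegenbauer polynomials, with
eigenvalues $\lambda^2[Dl(l+2p+5)+1/p(p+1)]$, and only $l=0$ is excited
\cite{aniso}. For $|\epsilon|\ll\lambda^2$ this level still carries nearly all
the strength, and it is displaced by
$\epsilon\kappa\langle1|y^\sigma|1\rangle$. In the opposite limit,
$\lambda^2\ll|\epsilon|$, the operator $K$ is multiplicative. The line is then
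continuous:
\begin{equation}
\omega=\Omega_0(1+\Delta Y),\qquad
\Delta=\frac{\epsilon\kappa}{2\Omega_0^2},
\end{equation}
where $Y=y^\sigma$ is distributed with weight $y^{p+2}dz$. It has a peak at
$Y=1$, produced by the central slices.

On the molecular side, the Lee-Huang-Yang equation of state is
$u\propto n_M[1+(32/3\sqrt\pi)\sqrt{n_Ma_M^3}]$, where $n_M$ and $a_M$ are the
molecular density and scattering length. It gives $\gamma_0=1$, $\sigma=1/2$ and
$\epsilon=8\sqrt{n_M(0)a_M^3/\pi}$. Then $D=1/4$, $\kappa=48/35$, and
\begin{equation}
\Delta=\frac{48}{35\sqrt\pi}\sqrt{n_M(0)a_M^3},\qquad
\frac{d\nu}{dY}=\frac{35}{16}\frac{Y^7}{\sqrt{1-Y^2}}\quad(0<Y<1).
\label{bec}
\end{equation}
The mean of $Y$ is $1225\pi/4096$. The centroid is therefore shifted by
$(105\sqrt\pi/256)\sqrt{n_M(0)a_M^3}$, which is the formula of
Refs.~\cite{S,PS}. That formula describes a normal mode only when the shift is
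small on the scale set by $\lambda^2$. In a longer trap the line extends from
$2\omega_\perp$ up to a peak whose shift is $6.4\%$ larger.

Near unitarity we write the energy per particle as
$(3/5)E_F(\xi-\zeta/k_Fa+\dots)$, with $k_F=(3\pi^2n)^{1/3}$ \cite{BB}. This
gives $\gamma_0=2/3$, $\sigma=-1/2$ and $\epsilon=2\zeta/[15\xi k_F(0)a]$. The
expansion fails in the dilute surface layer. There, however, $\bar h$ itself is
of order $\epsilon^2$, so (\ref{eos}) holds uniformly. Now $D=23/135$,
$\kappa=35/12$, and
\begin{equation}
\Delta=\frac{7\zeta}{120\,\xi k_F(0)a},\qquad
\frac{d\nu}{dY}=\frac{256}{35\pi}\frac{1}{Y^9\sqrt{Y^2-1}}\quad(Y>1).
\label{uni}
\end{equation}
The mean of $Y$ is $4096/1225\pi$. This reproduces the coefficient
$1024/2625\pi$ found by Bulgac and Bertsch for the relative shift of
$\omega^2$. The shift of the peak is $6.0\%$ smaller than that of the centroid,
and the tail points away from the unitary frequency.

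In the BCS limit $u=E_F(1+4k_Fa/3\pi)$, so that $\gamma_0=2/3$, $\sigma=1/2$ and
$\epsilon=2k_F(0)a/3\pi$. Again $D=23/135$, while $\kappa=35/24$ and
\begin{equation}
\Delta=\frac{7k_F(0)a}{48\pi},\qquad
\frac{d\nu}{dY}=\frac{256}{35\pi}\frac{Y^8}{\sqrt{1-Y^2}}\quad(0<Y<1).
\label{bcs}
\end{equation}
The centroid is shifted by $2048\,k_F(0)a/4725\pi^2$. This equals the correction
$(3/20)E_{int}/E_{ho}$ of Ref.~\cite{S}, where $E_{int}$ and $E_{ho}$ are the
interaction and trap energies. The shift of the peak is $5.7\%$ larger.

The rms widths of the lines (\ref{bec})--(\ref{bcs}) are $8.3\%$, $9.4\%$ and
$7.4\%$ of their mean shifts. The spread of the potential in (\ref{K}) equals
the gap between the levels $l=0$ and $l=2$ when the relative frequency shift is
about $7\lambda^2$, $5\lambda^2$ and $7\lambda^2$, respectively. In the deeper
trap of Ref.~\cite{altmeyer}, $\lambda\simeq0.038$, so this threshold is about
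$1\%$. The frequency measured there at $1/k_Fa=0.24$ is already $3\%$ above the
unitary value, and (\ref{uni}) suggests a width of order $0.006\,\omega_\perp$.
The reported damping rates are of order $0.01\,\omega_\perp$. They are of this
size at unitarity too, where our mechanism is absent, so the existing data do
not isolate the effect.

We now turn to the intermediate regimes, where no expansion is available. Let
$\Omega_1(\mu)<\Omega_2(\mu)<\dots$ be the nonzero axisymmetric frequencies of
an infinite cylinder with chemical potential $\mu$ on its axis \cite{cyl,CL}.
Let $s_j(\mu)$ be their strengths in the line shape of that cylinder, so that
$\sum_js_j=1$. Our second result is that, for any equation of state,
\begin{equation}
\lim_{\lambda\to0}C(t)=\int_{-1}^1dz\,w(z)\sum_js_j(\mu y)\cos[\Omega_j(\mu y)t],
\qquad w(z)\propto\int_0^{\mu y}P\,du ,
\label{slices}
\end{equation}
with $\int w\,dz=1$. The convergence is uniform on bounded time intervals.

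Indeed, as $\lambda\to0$ the quadratic forms of $H$ decrease to that of
$H_\perp$, and the smooth functions are a core for all of them. Hence
$H\to H_\perp$ in the strong resolvent sense \cite{kato}, and the spectral
distribution of $F$ converges weakly. Multiplication by $\omega^2$ loses no
weight at infinity, because $(F,HF)=(F,H_\perp F)$ for every $\lambda$. Thus
$\nu$ converges weakly as well. The operator $H_\perp$ acts on each slice as the
operator of a cylinder with chemical potential $\mu y$. That slice contributes
to $(F,HF)$ in proportion to $\int d^2\rho\,n\rho^2=4\pi\int_0^{\mu y}P\,du$.
This proves (\ref{slices}).

The breathing branch $j=1$ is governed by the function $\Omega_1(\mu)$. Our
third result consists of three properties of this function.

(i) If $\Omega_1$ is constant on any interval, the gas is polytropic.

(ii) Suppose that $\gamma(u)$ rises strictly from $1$ to a single maximum and
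then falls strictly to $2/3$. Then $\Omega_1$ has exactly one stationary point,
a nondegenerate maximum.

(iii) Suppose that $\gamma(u)$ falls strictly from $2/3$ to a single minimum,
not below $1/2$, and then rises strictly to $2/3$. Then $\Omega_1$ has exactly
one stationary point, a nondegenerate minimum.

The shapes in (ii) and (iii) are the simplest ones compatible with the three
expansions above, for $a>0$ and $a<0$ respectively. They are hypotheses on the
uniform gas, which we do not derive from microscopic theory.

The proof rests on an exact formula for the curvature of
$\Lambda=\Omega_1^2/2$. In the variable $u=\mu-\rho^2/2$, the eigenvalue
equation of the cylinder is $-[(\mu-u)n\phi']'=\Lambda n'\phi$. By Sturm's
theorem we may take $\psi=\phi'>0$ on $[0,\mu]$. In particular $s_1>0$, because
$(F,H\phi)\propto\int n(\mu-u)\psi\,du$. Define
\begin{equation}
v=(\mu-u)\psi,\qquad I=\int_0^un\psi\,du,\qquad W=1+\gamma-\Lambda .
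\end{equation}
Using $(nh)'=n(1+\gamma)$, the eigenvalue equation gives
\begin{equation}
nhv'=-\Lambda I,\qquad J'=n(\mu-u)W\psi,\qquad J\equiv nh(\mu-u)^2\psi' .
\label{J}
\end{equation}
The flux $J$ vanishes at $u=0$ and at $u=\mu$. Hence $\Lambda$ is the mean of
$1+\gamma$ with the positive weight $n(\mu-u)\psi$. At $u=\mu$ the same
equations give $\Lambda I=nh\psi$ and $\psi'/\psi=-W/2h$.

The ratio $\ell=-v/v'$ obeys the Riccati equation
\begin{equation}
h(\ell'+1)=(1+\gamma)\ell-\frac{\Lambda\ell^2}{\mu-u},
\label{ric}
\end{equation}
and near the axis $\ell=(\mu-u)-W(\mu)(\mu-u)^2/2h(\mu)+\dots$. Let a dot denote
$\partial/\partial\mu$ at fixed $u$ \cite{regular}, and introduce
\begin{equation}
\theta=\frac{\ell}{\mu-u}=-\frac{\psi}{v'},\qquad g=nhv'^2,\qquad
G=\int_0^uI\psi'\,du=I\psi-\int_0^un\psi^2du .
\end{equation}
Then $g\theta=\Lambda I\psi$ and $hg'/g=2\Lambda\theta-1-\gamma$.
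Differentiating (\ref{ric}) once gives
$(g\dot\ell)'=n\psi^2[\Lambda-\dot\Lambda(\mu-u)]$. We integrate up to the axis,
where $\dot\ell=\theta=1$, and obtain
\begin{equation}
{\cal N}\dot\Lambda=-\Lambda G(\mu),\qquad
{\cal N}=\int_0^\mu n(\mu-u)\psi^2du .
\label{slope}
\end{equation}

At a stationary point of $\Lambda$, the same integral taken up to $u$ gives
$\dot\ell-\theta=-\theta G/I\psi$. A second differentiation of (\ref{ric}) then
gives
\begin{equation}
(g\ddot\ell)'=-2\Lambda nv'^2\frac{(\dot\ell-\theta)^2}{\mu-u}
-\ddot\Lambda\,n(\mu-u)\psi^2 .
\end{equation}
On the axis $g\ddot\ell=-n\psi^2W$. Whenever $\dot\Lambda=0$ we therefore have
\begin{equation}
{\cal N}\ddot\Lambda=n(\mu)\psi(\mu)^2W(\mu)-Q,\qquad
Q=2\Lambda\int_0^\mu\frac{nG^2}{I^2(\mu-u)}\,du\ge0 .
\label{curv}
\end{equation}

Statement (i) follows at once. If $\Lambda$ is constant on an interval, it is
constant everywhere by analyticity. Equation (\ref{curv}) then gives
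$1+\gamma(\mu)\ge\Lambda$ for every $\mu$. Since $\Lambda$ is a mean of
$1+\gamma$, the index $\gamma$ is constant.

For (ii) and (iii), note that $G(\mu)=0$ at a stationary point. Since $\gamma$
is not constant, $\psi'$ does not vanish identically, so it takes both signs.
Then $J$ takes both signs and vanishes at both ends, and by (\ref{J}) $W$
changes sign at least twice in $(0,\mu)$.

In case (ii) the signs of $W$ must be $(-,+,-)$. Thus $W(\mu)<0$, and
$\ddot\Lambda<0$ by (\ref{curv}). Every stationary point is a strict maximum, so
there is at most one. One exists, because $\Lambda$ tends to $2$ from above as
$\mu\to0$, while the cylinder version of (\ref{mean}) bounds $\Lambda$ from
above by a quantity that tends to $5/3$ as $\mu\to\infty$.

In case (iii) we must show that $Q$ is smaller than the first term of
(\ref{curv}). We first bound the variation of $\psi$, for any $\mu$. The
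inequalities $1/2\le\gamma\le2/3$ imply
\[
\Lambda\le5/3,\qquad |W|\le1/6,\qquad nh\ge3P/2,\qquad
n(\mu)/n(u)\le(\mu/u)^2 .
\]
Let $\psi_+$ and $\psi_-$ be the maximum and minimum of $\psi$. Integrating $J'$
from either end gives
\begin{equation}
|\psi'|\le\frac{\psi_+\mu}{9(\mu-u)^2},\qquad
|\psi'|\le\frac{\psi_+n(\mu)\,n'}{12\,n^2}.
\end{equation}
We use the first bound for $u<3\mu/5$ and the second for $u>3\mu/5$. This yields
$\psi_+-\psi_-\le(1/6+4/27)\psi_+$, that is $q\equiv\psi_+/\psi_-\le54/37$.

At a stationary point the signs of $W$ are now $(+,-,+)$. Consequently $J$ is
first positive and then negative, and $G\ge0$. Beyond the zero of $J$, the
function $W$ is negative or increasing, so $W\le W(\mu)$ there. Hence
$-J\le W(\mu)n(\mu)\psi_+(\mu-u)^2/2$ everywhere. Together with
$I\le\psi_+P\le2\psi_+nh/3$, this gives
\begin{equation}
G=-\int_u^\mu I\psi'\,du\le\tfrac13W(\mu)n(\mu)\psi_+^2(\mu-u).
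\label{G}
\end{equation}
The running average $\bar\psi=I^{-1}\int_0^un\psi^2du=\psi-G/I$ satisfies
$\psi_-\le\bar\psi\le\psi$ and $\bar\psi'=n\psi G/I^2\ge0$. Therefore
\[
\int_0^\mu\frac{nG}{I^2}\,du\le\int_0^\mu\frac{\bar\psi'}{\bar\psi}\,du\le\ln q .
\]
Applying (\ref{G}) to one factor $G$ in $Q$, we find
\begin{equation}
Q\le\tfrac{10}{9}\,q^2\ln q\;n(\mu)\psi(\mu)^2W(\mu)
<0.9\,n(\mu)\psi(\mu)^2W(\mu).
\end{equation}
Thus $\ddot\Lambda>0$, and there is at most one stationary point. One exists,
because $\Lambda$ is a mean of $1+\gamma$ and $q$ is bounded, so that
$\Lambda<5/3$ tends to $5/3$ both for $\mu\to0$ and for $\mu\to\infty$. This
completes the proof.

These properties determine the structure of the line (\ref{slices}). By (i) and
analyticity, the breathing branch of any gas that is not polytropic has a
continuous spectral density, equal to the sum of $ws_1/|\partial_z\Omega_1|$
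over the slices with frequency $\omega$. Its contribution to $C(t)$ decays to
zero without any dissipation. The density has an inverse square root peak at
$\omega=\Omega_1(\mu)$, provided $\dot\Omega_1\ne0$, and this peak contributes
an oscillation that decays as $t^{-1/2}$.

For a broad resonance, $\Omega_1$ depends only on the sign of $a$ and on
$\mu a^2$. The latter increases with $N^{1/6}|a|/a_{ho}$, where $N$ is the atom
number and $a_{ho}$ the mean oscillator length. Under the hypotheses of (ii) and
(iii), the central peak therefore has exactly one maximum for $a>0$ and exactly
one minimum for $a<0$. This is the shape sketched in Ref.~\cite{S}. Between
either extremum and the resonance, the cloud contains two slices whose chemical
potential has the extremal value. They produce a second inverse square root
peak at the edge of the band. Its frequency is the extremal value of $\Omega_1$,
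a universal multiple of $\omega_\perp$ that does not move when $N$ or $a$ is
changed.

To summarize, the radial compression mode of a superfluid Fermi gas at finite
scattering length splits into a multiplet as the trap is elongated, and finally
becomes a band. The frequencies used so far are moments of this spectrum.
Equations (\ref{env}) and (\ref{slices}) give the full response, including the
position of the peak and a dephasing that persists at zero temperature. Since
the dephasing is controlled by $\epsilon/\lambda^2$ and vanishes at unitarity,
it could be separated from thermal damping by lowering $\omega_z$ at fixed
central density.

\begin{thebibliography}{99}

\bibitem{exp} J. Kinast {\it et al.}, Phys. Rev. Lett. {\bf 92}, 150402 (2004);
M. Bartenstein {\it et al.}, Phys. Rev. Lett. {\bf 92}, 203201 (2004).

\bibitem{altmeyer} A. Altmeyer {\it et al.}, Phys. Rev. Lett. {\bf 98}, 040401
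(2007).

\bibitem{S} S. Stringari, Europhys. Lett. {\bf 65}, 749 (2004).

\bibitem{PS} L. Pitaevskii and S. Stringari, Phys. Rev. Lett. {\bf 81}, 4541
(1998); E. Braaten and J. Pearson, Phys. Rev. Lett. {\bf 82}, 255 (1999).

\bibitem{BB} A. Bulgac and G. F. Bertsch, Phys. Rev. Lett. {\bf 94}, 070401
(2005).

\bibitem{poly} H. Heiselberg, Phys. Rev. Lett. {\bf 93}, 040402 (2004); H. Hu,
A. Minguzzi, X.-J. Liu, and M. P. Tosi, Phys. Rev. Lett. {\bf 93}, 190403
(2004); N. Manini and L. Salasnich, Phys. Rev. A {\bf 71}, 033625 (2005).

\bibitem{ACLS} G. E. Astrakharchik, R. Combescot, X. Leyronas, and S. Stringari,
Phys. Rev. Lett. {\bf 95}, 030404 (2005).

\bibitem{barston} E. M. Barston, Ann. Phys. (N.Y.) {\bf 29}, 282 (1964).

\bibitem{bertaina} G. Bertaina, L. Pitaevskii, and S. Stringari, Phys. Rev.
Lett. {\bf 105}, 150402 (2010).

\bibitem{csordas} A. Csord\'as and Z. Adam, cond-mat/0512584.

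\bibitem{cyl} For the branches of a polytropic cylinder see E. Zaremba, Phys.
Rev. A {\bf 57}, 518 (1998); T. K. Ghosh and K. Machida, cond-mat/0510160.

\bibitem{core} Such functions form a core for $K_0$. This is immediate for
$\alpha=0$. For $\alpha>0$ the local solutions at $z=\pm1$ behave as $1$ and
$y^{-p-2}$, since $\sigma>-1$. The second is not square integrable with weight
$y^{p+2}$, so both ends are in Weyl's limit point case.

\bibitem{aniso} The polytropic problem is exactly solvable at any anisotropy:
M. Fliesser, A. Csord\'as, P. Sz\'epfalusy, and R. Graham, Phys. Rev. A
{\bf 56}, R2533 (1997); A. Csord\'as and R. Graham, cond-mat/0007049.

\bibitem{CL} Modes that reduce to one spatial variable were studied for a
general equation of state by R. Combescot and X. Leyronas, cond-mat/0201533,
and by J. N. Fuchs, X. Leyronas, and R. Combescot, Phys. Rev. A {\bf 68}, 043610
(2003).

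\bibitem{kato} If densely defined, closed, nonnegative forms decrease to a
closable form, their operators converge in the strong resolvent sense to the
operator of its closure. See T. Kato, {\it Perturbation Theory for Linear
Operators} (Springer, Berlin, 1966), Theorem VIII.3.11.

\bibitem{regular} Integrating (\ref{J}) twice from $u=0$, with $\psi(0)=1$,
gives a Volterra equation. Its kernel is bounded away from the axis, because
$P\le nh$. Its solution is thus analytic in $(\mu,\Lambda)$, uniformly near
$u=0$. The solution regular on the axis is a Frobenius series, analytic in
$(u,\mu,\Lambda)$. The Wronskian of the two solutions has a simple zero at the
eigenvalue, its $\Lambda$ derivative being proportional to ${\cal N}$. Hence
$\Lambda(\mu)$ is analytic and the differentiations are legitimate. The
derivatives $\dot\ell$ and $\ddot\ell$ of $\ell=(\mu-u)nh\psi/\Lambda I$ stay
bounded as $u\to0$, where $g\to0$, so no boundary term arises there.

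\end{thebibliography}
\end{document}
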